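\documentclass[aps,10pt,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\parindent}{1ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Generalized entropies from ordinary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boltzmann's formula assigns an entropy to every rule for counting microstates. We solve the inverse problem for concave entropies of lattice models with nearest-neighbor constraints. In any dimension \(d\geq2\), a concave function on the probability simplex is the logarithmic multiplicity per site of such a model if and only if it is nonnegative where finite and can be approximated from above by an algorithm. These conditions remain sufficient without concavity. In particular, the Tsallis, R\'enyi, Kaniadakis, and Sharma--Mittal entropies with computable parameters follow from \(S=\ln W\) with no deformed algebra. We then show that Tsallis entropy requires degenerate levels exactly when \(q<1\). Finally, we prove that transfer matrices, binomial sums, and all other holonomic multiplicities of at most exponential growth never produce these entropies (for \(q\neq1\), \(\kappa\neq0\)), so that two dimensions are necessary.
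\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A macroscopic observation of a large system leaves most of its microscopic variables undetermined. Statistical mechanics deals with this by counting. If \(n\) constituents are distributed over \(N\) levels, the histogram \(\bn=(n_1,\ldots,n_N)\) is shared by some number \(W(\bn)\) of microstates, and its entropy is \(\ln W(\bn)\). We set \(k_{\mathrm B}=1\) throughout. For unconstrained constituents, \(W\) is the multinomial coefficient, and
\begin{equation}
\ln W(\bn)=nH(\bp)+o(n),\qquad H(\bp)=-\sum_{i=1}^Np_i\ln p_i,\qquad \bp=\bn/n .
\end{equation}

Constraints change the count, and with it the entropy. Korbel's recent chapter \cite{Korbel2026} develops this principle through a series of models and recommends that an entropy be justified by the structure of the system it describes. The most widely used generalized entropies are, however, not among those obtained there by counting configurations. They are the Tsallis, R\'enyi, Sharma--Mittal, and Kaniadakis entropies,
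\begin{equation}
S_q=\frac{\sum_ip_i^q-1}{1-q},\qquad
R_q=\frac{\ln\sum_ip_i^q}{1-q},\qquad
S_{r,q}=\frac{e^{(1-r)R_q}-1}{1-r},\qquad
K_\kappa=\sum_i\frac{p_i^{1-\kappa}-p_i^{1+\kappa}}{2\kappa},
\label{eq:list}
\end{equation}
with \(q>0\), real \(r\), and \(|\kappa|<1\). Tsallis entropy is reached in Ref.~\cite{Korbel2026} by deforming the logarithm and the factorial, and the microscopic meaning of that step is left open.

This leads to the inverse problem: which functions \(S(\bp)\) can be obtained by counting the configurations of a system with local constraints? We first fix the setting. We then give a complete answer for concave entropies in two or more dimensions, together with a realization theorem that needs no concavity (Theorem~1), and examine when degenerate levels can be avoided (Theorem~2). Finally, we explain why the usual closed-form multiplicities miss the entropies (\ref{eq:list}) (Theorem~3).

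\subsection{Earlier approaches}

\paragraph{Direct counting.} Non-Shannon entropies have been computed for quantum statistics \cite{Niven2009}, sample-space reducing processes \cite{Hanel2018}, and structure-forming systems \cite{Korbel2021}. Vigneaux \cite{Vigneaux2019} obtained Tsallis entropy with the single index \(q=2\) by counting flags of subspaces of an \(n\)-dimensional vector space over a finite field. In that case, \(\ln W\) is of order \(n^2\).

\paragraph{Deformed counting.} Suyari \cite{Suyari2006} related \(S_q\) to a \(q\)-deformed multinomial coefficient, and recent derivations use the same algebra \cite{Okamura2024,Lima2026}. Hanel, Thurner, and Gell-Mann \cite{Hanel2014} obtained generalized entropies from multiplicities written with deformed factorials. A separate line of work asks which functional of the distribution over all microstates is extensive \cite{Tsallis2005,Hanel2011}. Our question concerns the dependence of \(\ln W\) on the histogram.

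\paragraph{Realization theorems.} The closest results come from symbolic dynamics. Hochman and Meyerovitch \cite{Hochman2010} proved that the total entropies per site of locally constrained systems in dimension \(d\geq2\) are the nonnegative numbers that can be computed from above. This is the case \(N=1\) of Theorem~1. Chazottes, Gambaudo, Hochman, and Ugalde \cite{Chazottes2012} realized effective convex sets as sets of expectation values of invariant measures, and prescribed symbol frequencies are also constructed in Ref.~\cite{Callard2026}. Arbitrary admissible pressure functions and concave entropy spectra have been realized by continuous potentials, which generally have infinite range \cite{Kucherenko2022,Hou2026}.

We borrow two ideas from this literature. Entropy is produced by free variables placed on a set of controlled density \cite{Hochman2010}, and densities are controlled through the simulation theorem of Refs.~\cite{Aubrun2013,Durand2012}, as in Ref.~\cite{Chazottes2012}. Invariant measures, however, detect only the concave envelope of the entropy. We determine the multiplicity of individual histograms in a finite box, including nonconcave cases, and this requires excluding mixtures of phases.

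\section{Boltzmann's entropy of constrained systems}

\subsection{Microstates and mesostates of a lattice model}

A \emph{lattice model} in dimension \(d\) consists of a finite set \(\mathbb{A}\) of site states, a map \(\ell:\mathbb{A}\to\{1,\ldots,N\}\) assigning a level to each state, and, for each coordinate axis, a list of the ordered pairs of states allowed at neighboring sites. States with the same level are its sublevels. A \emph{microstate} is an assignment of states to the \(n=L^d\) sites of the box \(\{1,\ldots,L\}^d\) in which all neighboring pairs are allowed. No boundary condition is imposed. We assume that microstates exist for every \(L\).

The \emph{mesostate} is the histogram \(\bn\) of levels, and \(W(\bn)\) is the number of microstates with that histogram. We put \(W(\bn)=0\) when \(|\bn|=\sum_in_i\) is not a \(d\)th power. We also write \(V(\bn)\) for the number of distinct patterns of levels shown by these microstates. Thus \(V\leq W\), and \(V\) ignores the sublevels.

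\subsection{Thermodynamic limit}

Let \(W\geq0\) be any multiplicity that grows at most exponentially in \(|\bn|\). Its entropy per constituent is the function on the probability simplex \(\Delta_N\) given by
\begin{equation}
\cS_W(\bp)=\lim_{\delta\to0}\,\limsup_{n\to\infty}\frac1n\ln
\sum_{|\bn|=n,\ \|\bn/n-\bp\|<\delta}W(\bn),
\label{eq:def}
\end{equation}
where \(\|\cdot\|\) is the \(\ell^1\) norm and \(\ln0=-\infty\). This function is upper semicontinuous. We exclude the trivial case \(\cS_W\equiv-\infty\). For a lattice model, its values lie in \([0,\ln|\mathbb{A}|]\cup\{-\infty\}\), with \(-\infty\) marking inaccessible distributions.

The entropy need not be concave. As a simple example, take two levels and require neighbors to be equal. Then \(\cS_W\) vanishes at the two vertices of the simplex and equals \(-\infty\) between them.

The partition function \(Z_n(\bx)=\sum_{|\bn|=n}W(\bn)e^{\bx\cdot\bn}\) obeys the usual large-deviation relation \cite{Ellis1985}
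\begin{equation}
\Psi(\bx):=\limsup_{n\to\infty}\frac1n\ln Z_n(\bx)=\max_{\bp}\left[\cS_W(\bp)+\bx\cdot\bp\right].
\label{eq:legendre}
\end{equation}
Indeed, restricting the sum to a small ball around \(\bp\) gives the lower bound. For the upper bound, surround each \(\bp\) by a ball whose contribution grows at a rate at most \(\varepsilon\) above the right-hand side, and select a finite subcover. By Legendre duality, the smallest concave upper semicontinuous majorant of \(\cS_W\), its \emph{concave envelope}, is
\begin{equation}
\overline{\cS}_W(\bp)=\inf_{\bx}\left[\Psi(\bx)-\bx\cdot\bp\right].
\label{eq:envelope}
\end{equation}

\section{Entropies of lattice models}

\subsection{Classification}

There are only countably many lattice models, so some restriction on their entropies is unavoidable. We call \(S\) \emph{upper semicomputable} if an algorithm lists polynomials \(f_1,f_2,\ldots\) with rational coefficients such that
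\begin{equation}
S(\bp)=\inf_kf_k(\bp)\qquad\text{for all }\bp\in\Delta_N .
\label{eq:usc}
\end{equation}
Such a function is upper semicontinuous and bounded above. Every continuous function that can be computed to any prescribed uniform accuracy is of this kind: take a polynomial approximation with error at most \(1/k\) and add \(1/k\).

\paragraph{Theorem 1: Entropies obtainable by counting.}
\emph{Let \(d\geq2\), and let \(S:\Delta_N\to[0,\infty)\cup\{-\infty\}\) be finite somewhere.}

\emph{(a) If \(S\) is upper semicomputable, there is a lattice model in dimension \(d\) with \(\cS_W=S\). If \(S\) is also finite and continuous, this model satisfies}
\begin{equation}
\ln W(\bn)=nS(\bn/n)+o(n)
\label{eq:main}
\end{equation}
\emph{uniformly over all histograms of size \(n=L^d\).}

\emph{(b) For every lattice model, \(\overline{\cS}_W\) is upper semicomputable.}

\emph{Consequently, a concave \(S\) is the entropy of a lattice model in dimension \(d\) if and only if it is upper semicomputable.}

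We prove part (b) first. Cut a box of side \(L\) into \(\lfloor L/k\rfloor^d\) boxes of side \(k\) and \(O(L^{d-1})\) remaining sites. Dropping the constraints between the pieces gives, for fixed \(k\) and \(\bx\),
\begin{equation}
\ln Z_{L^d}(\bx)\leq\lfloor L/k\rfloor^d\ln Z_{k^d}(\bx)+O(L^{d-1}).
\end{equation}
Hence \(\Psi(\bx)=\inf_kk^{-d}\ln Z_{k^d}(\bx)\). By Eq.~(\ref{eq:legendre}), \(\Psi\) is continuous, so rational \(\bx\) suffice in Eq.~(\ref{eq:envelope}). Therefore \(\overline{\cS}_W\) is the infimum of the affine functions \(c-\bx\cdot\bp\) with rational \(c\) and \(\bx\) such that \(c>k^{-d}\ln Z_{k^d}(\bx)\) for some \(k\). Each \(Z_{k^d}\) is an explicit finite sum, so an algorithm can list these functions. This proves (b). Part (a) is proved in the next two subsections.

\subsection{Control of frequencies by local rules}

We use the following theorem of Aubrun and Sablik \cite{Aubrun2013} and of Durand, Romashchenko, and Shen \cite{Durand2012}, in the zero-entropy form stated in Refs.~\cite{Chazottes2012,Barbieri2022}.

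\paragraph{Simulation theorem.}
\emph{Let \(Y\) be the nonempty set of all bi-infinite sequences over a finite alphabet that avoid an algorithmically listed set of words. There is a two-dimensional system, defined by finitely many forbidden patterns, and a map from its site states to letters, with the following properties. The images of its infinite configurations are exactly the arrays with constant columns whose common row belongs to \(Y\). The number \(M_r\) of \(r\times r\) patterns occurring in its infinite configurations satisfies \(\ln M_r=o(r^2)\).}

By using square blocks as new site states, we may take the rules to be nearest-neighbor rules. We also add the rule that vertical neighbors carry the same letter, which removes no infinite configuration.

Now let \(T\) be a finite set of \emph{types} and \(m\geq1\) an integer. Let
\begin{equation}
K=\{\bt\in\Delta_T:\ G_k(\bt)\geq0\text{ for all }k\}
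\label{eq:Kform}
\end{equation}
be nonempty, where a single algorithm computes the continuous functions \(G_k\) to any uniform accuracy. We add one \emph{wild} type \(\ast\) and regard the points of \(K\) as having \(\theta_\ast=0\). We claim that there is a two-dimensional nearest-neighbor model, the \emph{control layer}, in which every column has a type in \(T\cup\{\ast\}\) and the following properties hold.

\paragraph{C1: Zero entropy.} The number of allowed \(L\times L\) patterns is \(e^{o(L^2)}\).

\paragraph{C2: Confinement.} In every allowed \(L\times L\) pattern, the frequency vector of the column types lies within distance \(\delta_L\) of \(K\), where \(\delta_L\to0\).

\paragraph{C3: Attainability.} For every \(\bt\in K\) and every \(L\), some allowed \(L\times L\) pattern has exactly
\begin{equation}
k_t=\max\{0,\lfloor L\theta_t\rfloor-m\}
\label{eq:kt}
\end{equation}
columns of each type \(t\in T\). Its other columns are wild.

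The delicate property is C2. A finite pattern obeying the local rules need not extend to the plane, so only its short stretches are known to be correct. Their frequencies could drift slowly through \(K\) and average to a point outside \(K\). We prevent this by tying \(\bt\) to a second frequency that takes values in a Cantor set and therefore cannot drift.

\paragraph{Construction.} Let \(\Gamma\subset[0,1]\) be the middle-third Cantor set, with points \(\gamma=\sum_j2\omega_j3^{-j}\), \(\omega_j\in\{0,1\}\). Deal the digits \(\omega_j\) in turn to \(|T|\) binary expansions, and map the resulting point of the unit cube to the Euclidean-nearest point of \(\Delta_T\). This defines a computable continuous surjection \(\varphi:\Gamma\to\Delta_T\). Put
\begin{equation}
K'=\{(\varphi(\gamma),\gamma):\ \gamma\in\Gamma,\ \varphi(\gamma)\in K\}.
\end{equation}
For a word \(w\) over the alphabet \((T\cup\{\ast\})\times\{0,1\}\), let \(\operatorname{fr}(w)\) consist of the frequency vector of its first components and the frequency of ones among its second components. Let \(Y\) be the set of sequences in which every subword \(w\), of any length \(r\), satisfies
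\begin{equation}
\operatorname{dist}(\operatorname{fr}(w),K')\leq B/r,\qquad B=2|T|+2+2|T|(m+2).
\label{eq:Y}
\end{equation}
A word violates Eq.~(\ref{eq:Y}) exactly when \(\Gamma\) is covered by the open set \(\{\gamma:\|\operatorname{fr}(w)-(\varphi(\gamma),\gamma)\|>B/r\}\) together with the open sets \(\{\gamma:G_k(\varphi(\gamma))<0\}\). By compactness, such a cover can be certified with finitely many \(k\), finitely many digits of \(\gamma\), and finite precision. The forbidden words can therefore be listed. The next paragraph shows that \(Y\) is nonempty, and we take as the control layer the system that simulates it.

\paragraph{Proof of C3.} For every probability vector \(\bt\) there is a one-sided sequence whose first \(r\) terms contain each letter \(t\) a number of times differing from \(r\theta_t\) by less than one, for all \(r\) \cite{Tijdeman1980}. A limit of its shifts is a bi-infinite sequence in which the deviation is less than two in every window.

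Given \(\bt\in K\), choose \(\gamma\in\Gamma\) with \(\varphi(\gamma)=\bt\), and pair such a sequence for \(\bt\) with one for \((1-\gamma,\gamma)\). Among the positions \(1,\ldots,L\), type \(t\) occurs between \(\lfloor L\theta_t\rfloor-1\) and \(\lfloor L\theta_t\rfloor+2\) times. Changing at most \(m+2\) of these occurrences to \(\ast\) produces the counts (\ref{eq:kt}). In any window, the original deviation of the counts has norm less than \(2|T|+2\), and each change adds at most two. The modified sequence thus belongs to \(Y\). It is the image of an infinite configuration, which we restrict to the box.

\paragraph{Proof of C1.} For every \(r\) there is an \(R\) such that, in any allowed square pattern, each \(r\times r\) subpattern at distance at least \(R\) from the boundary occurs in an infinite configuration. This follows from compactness, since a pattern that extends to arbitrarily large distances extends to the plane. The logarithm of the number of allowed \(L\times L\) patterns is therefore at most \((L/r)^2\ln M_r+O(L)\) for fixed \(r\). Dividing by \(L^2\) and letting first \(L\) and then \(r\) tend to infinity proves C1.

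\paragraph{Proof of C2.} Fix an integer \(h\), and choose \(r\) with \((2B+1)/r<3^{-h}\). Consider the row word of an allowed \(L\times L\) pattern. Let \(w_1,w_2,\ldots\) be its subwords of length \(r\) at consecutive positions, staying at distance at least \(R\) from the ends. Each occurs in \(Y\), so \(\operatorname{fr}(w_j)\) is within \(B/r\) of a point \((\varphi(\gamma_j),\gamma_j)\in K'\). Moving the window by one site changes the frequency of ones by at most \(1/r\). Hence
\begin{equation}
|\gamma_{j+1}-\gamma_j|\leq\frac{2B+1}{r}<3^{-h}.
\end{equation}
Two points of \(\Gamma\) this close have the same first \(h\) digits. All the \(\gamma_j\) therefore share these digits, however large \(L\) is. By uniform continuity, \(\|\varphi(\gamma_j)-\varphi(\gamma_1)\|\leq\eta_h\), where \(\eta_h\to0\) as \(h\to\infty\). The frequency vector of the whole row differs from the average of the \(\operatorname{fr}(w_j)\) by \(O((R+r)/L)\). The type frequencies are thus within \(\eta_h+B/r+O((R+r)/L)\) of the single point \(\varphi(\gamma_1)\in K\). Letting \(L\) and then \(h\) tend to infinity proves C2.

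\subsection{Multiplicity of the controlled system}

We now attach levels to the control layer. To each type \(t\in T\) we assign a finite nonempty set \(\cB_t\) of \emph{blocks}. Each block carries a word of \(m\) levels, and different blocks may carry the same word. All words of type \(t\) have the same histogram \(m\bv_t\). The wild set \(\cB_\ast\) has one block for each of the \(N^m\) words. Define
\begin{equation}
s_t=\frac1m\ln|\cB_t|,\qquad \bv(\bt)=\sum_{t\in T}\theta_t\bv_t,\qquad s(\bt)=\sum_{t\in T}\theta_ts_t .
\end{equation}
We say that the types \emph{span} \(S\) if, whenever \(S(\bp)\geq0\), some \(\bt\in\Delta_T\) satisfies
\begin{equation}
\bv(\bt)=\bp,\qquad s(\bt)=S(\bp).
\label{eq:span}
\end{equation}

Spanning types always exist. Take \(m=1\) and an integer \(D\geq2\) with \(\ln D\geq\max S\). For each level \(i\), introduce one type with a single block and one with \(D\) blocks, all carrying level \(i\). Give them the weights \(p_i[1-S(\bp)/\ln D]\) and \(p_iS(\bp)/\ln D\), respectively. Then Eq.~(\ref{eq:span}) holds.

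For any spanning family, we use the control layer of the set
\begin{equation}
K=\{\bt:\ s(\bt)\leq S(\bv(\bt))\}.
\label{eq:K}
\end{equation}
It is nonempty by Eq.~(\ref{eq:span}), and it has the form (\ref{eq:Kform}) with \(G_k(\bt)=f_k(\bv(\bt))-s(\bt)\).

\paragraph{The model.} A site state is a triple \((c,b,j)\), where \(c\) is a control state, \(b\) is a block of the type of \(c\), and \(j\in\{1,\ldots,m\}\). Its level is the \(j\)th letter of the word of \(b\). The control states obey the control rules along the first two axes and are constant along the others. Along the second axis, which is the direction of the columns, \((b,j)\) must be followed by \((b,j+1)\) if \(j<m\), and \((b,m)\) may be followed by any \((b',1)\). There are no further rules.

Once the control pattern is fixed, the \(L^{d-1}\) lines parallel to the second axis are filled independently. Each column of the control pattern corresponds to \(L^{d-2}\) lines.

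\paragraph{Upper bound.} A line of type \(t\) has at most \(m|\cB_t|^{L/m+2}\) fillings. If \(t\neq\ast\), it contains level \(i\) at \(Lv_{t,i}+O(1)\) sites. By C2, the type frequencies of a given control pattern are within \(\delta_L\) of some \(\bt\in K\). In particular, at most a fraction \(\delta_L\) of the lines is wild. With a uniform error \(\varepsilon_L=O(\delta_L+1/L)\), this pattern therefore has at most \(\exp\{n[s(\bt)+\varepsilon_L]\}\) fillings, and each of them satisfies \(\|\bn/n-\bv(\bt)\|\leq\varepsilon_L\). Using Eq.~(\ref{eq:K}) and summing over control patterns with C1, we obtain
\begin{equation}
\frac1n\ln W(\bn)\leq\max_{\|\bp'-\bn/n\|\leq\varepsilon_L}S(\bp')+o(1),
\label{eq:upper}
\end{equation}
uniformly in \(\bn\).

\paragraph{Lower bound.} Let \(S(\bp)\geq0\), and let \(\bn\) be any histogram of size \(n=L^d\) with \(n_i\geq\lfloor np_i\rfloor\) for all \(i\). Choose \(\bt\) from Eq.~(\ref{eq:span}), so that \(\bt\in K\), and take the control pattern given by C3. Start every non-wild line with \(j=1\) and choose its blocks freely. A line of type \(t\) then has at least \(e^{Ls_t}\) fillings and contains level \(i\) at most \((L+m)v_{t,i}\) times. Equation~(\ref{eq:kt}) implies \(k_t(L+m)\leq L^2\theta_t\). The total occupation of level \(i\) on these lines is thus an integer not exceeding
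\begin{equation}
\sum_{t\in T}k_tL^{d-2}(L+m)v_{t,i}\leq np_i ,
\end{equation}
and so it does not exceed \(n_i\). The wild lines admit arbitrary levels. They can therefore complete each of these fillings to a microstate whose histogram is exactly \(\bn\). It follows that
\begin{equation}
\ln W(\bn)\geq L^{d-1}\sum_{t\in T}k_ts_t\geq nS(\bp)-(m+1)L^{d-1}\sum_{t\in T}s_t .
\label{eq:lower}
\end{equation}

Since \(S\) is upper semicontinuous, Eq.~(\ref{eq:upper}) gives \(\cS_W\leq S\). Equation~(\ref{eq:lower}) gives \(\cS_W\geq S\). For finite continuous \(S\), uniform continuity in Eq.~(\ref{eq:upper}) and the choice \(\bp=\bn/n\) in Eq.~(\ref{eq:lower}) give Eq.~(\ref{eq:main}). This completes the proof of Theorem~1.

\subsection{Systems without degeneracy}

With the types chosen above, the entropy resides in the sublevels. One may ask for more, namely that it come from the arrangement of the levels themselves. We call a model \emph{nondegenerate} if \(\cS_V=\cS_W\).

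\paragraph{Theorem 2: Nondegenerate counting.}
\emph{Let \(d\geq2\) and \(N\geq2\).}

\emph{(a) Let \(S\) be as in Theorem 1(a). Suppose that \(S<H\) away from the vertices of the simplex, and that \(S(\bp)\leq C(1-\max_ip_i)\) for some \(C>0\). Then the model can be chosen so that \(V(\bn)\leq W(\bn)\leq e^{o(n)}V(\bn)\) uniformly. In particular, it is nondegenerate.}

\emph{(b) Every lattice model satisfies \(\cS_V\leq H\). Either \(\cS_V=H\) everywhere, or \(\cS_V<H\) throughout the interior of the simplex.}

For part (a), we introduce two types for each histogram \(m\bv\) of length \(m\). The \emph{full} type has one block for every word with that histogram, and the \emph{frozen} type has just one of these blocks. A pattern of levels then determines the microstate up to the control pattern, the initial value of \(j\) on each line, and at most two incomplete blocks per line. By C1, these choices contribute a factor \(e^{o(n)}\). It remains to show that the types span \(S\) for large \(m\).

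Let \(h_m(\bp)\) be the maximum of \(s(\bt)\) subject to \(\bv(\bt)=\bp\). This function is concave and nonnegative. Moving weight from full to frozen types produces every value between \(0\) and \(h_m(\bp)\), so it suffices to prove \(h_m\geq S\).

Draw \(m\) independent samples from \(\bp\), and give each full type the probability of its histogram. Then \(\bv(\bt)=\bp\), and the conditional Shannon entropy of the samples given their histogram is \(ms(\bt)\). There are at most \((m+1)^N\) histograms, so the chain rule gives
\begin{equation}
h_m(\bp)\geq H(\bp)-\frac{N\ln(m+1)}{m}.
\label{eq:hm}
\end{equation}
Choose \(x_0\in(0,1/2)\) with \(\ln(1/x_0)>C\). On the compact set \(\max_ip_i\leq1-x_0\), the function \(H-S\) is lower semicontinuous and positive, and hence bounded away from zero. Equation~(\ref{eq:hm}) gives \(h_m\geq S\) there for large \(m\).

If instead \(x=1-p_i<x_0\) for some \(i\), then \(\bp\) is a mixture of the \(i\)th vertex and a point \(\bp'\) with \(p_i'=1-x_0\), the latter having weight \(x/x_0\). Since \(H(\bp')\geq x_0\ln(1/x_0)>Cx_0\), we have \(h_m(\bp')\geq Cx_0\) for large \(m\), uniformly in \(\bp'\). Concavity yields \(h_m(\bp)\geq Cx\geq S(\bp)\), which proves (a).

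For part (b), \(V\) is bounded by the multinomial coefficient, so \(\cS_V\leq H\). Equality holds if all patterns of levels occur for all \(L\). Otherwise, some pattern \(w\) on a box of side \(k\) never occurs. It then cannot appear inside a larger microstate either. Fix an interior point \(\bp\) and sample the levels independently from it. The probability of avoiding \(w\) in \(\lfloor L/k\rfloor^d\) disjoint boxes is at most \(e^{-cn}\) for some \(c>0\) and all large \(L\). Each pattern with frequencies within \(\delta\) of \(\bp\) has probability at least \(\exp\{-n[H(\bp)+\delta\max_i|\ln p_i|]\}\). Dividing the two bounds and letting \(\delta\to0\) gives \(\cS_V(\bp)\leq H(\bp)-c\), which proves (b).

\subsection{Examples and MaxEnt distributions}

In the following examples, \(N\geq2\) and \(d\geq2\).

\paragraph{Tsallis entropy.} The entropy \(S_q\), \(q>0\), belongs to a lattice model \emph{if and only if \(q\) is the limit of a computable increasing sequence of rationals}. This includes all computable indices. To see it, note that \(S_q(\bp)\) is continuous in \(q\) and, away from the vertices, strictly decreasing in \(q\). If positive rationals \(q_k\) increase to \(q\), then \(S_q=\inf_kS_{q_k}\), and Theorem~1(a) applies. Conversely, \(S_q\) is concave, so Theorem~1(b) makes its value at the uniform distribution \(\boldsymbol{u}\) computable from above. We can then list the positive rationals \(q'\) with \(S_{q'}(\boldsymbol{u})>S_q(\boldsymbol{u})\), which are exactly those below \(q\).

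For such \(q\), a nondegenerate model exists \emph{if and only if \(q\geq1\)}. For \(q>1\), we have \(S_q<H\) away from the vertices, and
\begin{equation}
S_q(\bp)\leq\frac{1-\max_ip_i^q}{q-1}\leq\frac{q}{q-1}\left(1-\max_ip_i\right),
\end{equation}
so Theorem~2(a) applies. The case \(q=1\) is the unconstrained model. For \(q<1\), we have \(S_q>H\) in the interior, which Theorem~2(b) excludes.

\paragraph{Other entropies.} With computable parameters, all the entropies (\ref{eq:list}) are nonnegative, continuous, and computable. Each therefore satisfies Eq.~(\ref{eq:main}) for some lattice model, including the R\'enyi and Sharma--Mittal entropies that are not concave. The same holds for \(\sum_ig(p_i)\) with any computable continuous \(g\geq0\), whatever its Hanel--Thurner scaling exponents \cite{Hanel2011}. R\'enyi entropy with \(q\neq1\) has no nondegenerate model, since it agrees with \(H\) at \(\boldsymbol{u}\) but not everywhere.

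\paragraph{MaxEnt distribution.} Give level \(i\) the energy \(\epsilon_i\), and weight the microstates with the ordinary Boltzmann factor. There are only polynomially many histograms, so Eq.~(\ref{eq:main}) gives
\begin{equation}
P(\bn)=\exp\left\{-n\left[\Psi(-\beta\boldsymbol{\epsilon})-S(\bp)+\beta\boldsymbol{\epsilon}\cdot\bp\right]+o(n)\right\},\qquad\bp=\bn/n .
\end{equation}
The frequencies concentrate on the maximizers of \(S(\bp)-\beta\boldsymbol{\epsilon}\cdot\bp\). For the model with entropy \(S_q\), \(q\neq1\), the unique maximizer is
\begin{equation}
p_i^\star=\left[\frac{1-q}{q}(\alpha+\beta\epsilon_i)\right]_+^{1/(q-1)},
\end{equation}
where \(\alpha\) is fixed by normalization. A single nearest-neighbor model in the standard canonical ensemble thus has Tsallis occupation probabilities for every \(N\)-level spectrum and every temperature.

\section{Entropies of closed-form multiplicities}

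We now turn to multiplicities given by explicit formulas. We call \(W\) \emph{holonomic} if the partial derivatives, of all orders, of its generating function
\begin{equation}
F(\bz)=\sum_{\bn}W(\bn)z_1^{n_1}\cdots z_N^{n_N}
\end{equation}
span a finite-dimensional space over the rational functions. Rational and algebraic generating functions have this property. So do products of binomial coefficients with integer-linear arguments, and their sums over ranges with linear bounds \cite{Lipshitz1989,Bostan2017}.

The class therefore contains all one-dimensional lattice models, whose transfer matrices make \(F\) rational. It contains the sample-space reducing multiplicity \(\prod_{i\geq2}\binom{n_1}{n_i}\). It also contains the Bose--Einstein, Fermi--Dirac, and Gentile multiplicities of Ref.~\cite{Korbel2026} when the degeneracies are fixed integer multiples of \(n\).

A function is \emph{semialgebraic} if its graph is described by finitely many polynomial equations and inequalities. We use standard facts about such functions \cite{Bochnak1998}. They are preserved by restriction, differentiation, and inversion. In one variable, they satisfy a nonzero polynomial equation and have convergent expansions in fractional powers, called Puiseux expansions, at the ends of an interval.

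\paragraph{Theorem 3: Obstruction for closed-form counting.}
\emph{Let \(W\geq0\) be holonomic, with at most exponential growth and \(\cS_W\not\equiv-\infty\).}

\emph{(a) The function \(\lambda(\bz)=\exp\Psi(\ln z_1,\ldots,\ln z_N)\) is semialgebraic on \((0,\infty)^N\).}

\emph{(b) For \(N\geq2\), \(\cS_W\) is not of the form \(cS+c'\) with \(c>0\), where \(S\) is a Tsallis, R\'enyi, or Sharma--Mittal entropy with \(q>0\), \(q\neq1\), a Kaniadakis entropy with \(0<|\kappa|<1\), or the Burg entropy \(\sum_i\ln p_i\).}

\emph{(c) If \(N\geq3\) and \(\cS_W(\bp)=\sum_ig(p_i)\), with \(g\) continuous and concave and \(g(0)=0\), then \(g(x)=ax\ln(1/x)+O(x)\) as \(x\to0\), for some rational \(a\geq0\).}

\subsection{Algebraic equation of state}

The link between directional growth rates and the boundary of the domain of convergence is familiar from the counting of regular languages \cite{Grigorchuk2023}. We combine it with the differential equation satisfied by \(F\).

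Let \(E=\sum_iz_i\partial/\partial z_i\). The functions \(E^kF\) lie in a finite-dimensional space, so \(\sum_{k=0}^Ja_k(\bz)E^kF=0\) for some polynomials \(a_k\) with \(a_J\neq0\). For fixed \(\bz>0\), the series \(f(t)=F(t\bz)=\sum_nZ_n(\ln\bz)t^n\) then satisfies
\begin{equation}
\sum_{k=0}^Ja_k(t\bz)\left(t\frac{d}{dt}\right)^kf(t)=0 .
\end{equation}
Its coefficients are nonnegative and its radius of convergence is \(1/\lambda(\bz)\). By Pringsheim's theorem \cite{Flajolet2009}, it is singular at \(t=1/\lambda(\bz)\). Solutions of a linear differential equation with polynomial coefficients continue analytically through every point where the leading coefficient is nonzero. Hence
\begin{equation}
a_J\left(\bz/\lambda(\bz)\right)=0\qquad\text{for all }\bz>0 .
\end{equation}
Clearing denominators, and taking a real or imaginary part, gives a nonzero real polynomial \(P\) with \(P(\bz,\lambda(\bz))=0\).

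By cylindrical decomposition \cite{Bochnak1998}, the dense set where \(P(\bz,\cdot)\not\equiv0\) splits into finitely many connected semialgebraic pieces. On each piece, the real roots are finitely many continuous semialgebraic functions with disjoint graphs. The continuous function \(\lambda\) coincides with one of them on each piece. Its full graph is the closure of these parts over \((0,\infty)^N\) and is therefore semialgebraic. This proves (a).

\subsection{Exclusion of the standard generalized entropies}

Suppose that \(\cS_W\) has one of the forms in (b). Put \(M=N-1\) and
\begin{equation}
\sigma(x)=\cS_W\left(1-x,\frac xM,\ldots,\frac xM\right).
\end{equation}
All these entropies are Schur-concave, so \(\sigma(x)\) is the largest entropy at fixed \(p_1=1-x\). Thus
\begin{equation}
\psi(y):=\ln\lambda(1,y,\ldots,y)=\max_x\left[\sigma(x)+x\ln y\right].
\end{equation}
In each case, \(\sigma\) is analytic on \((0,1)\) and has a unique maximum at \(x_0=M/N\), with \(\sigma''(x_0)<0\). For \(y\) near one, the maximizer therefore solves \(\sigma'(x)=-\ln y\) and equals \(y\psi'(y)\). By (a), this is a semialgebraic function of \(y\). Its inverse
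\begin{equation}
y(x)=e^{-\sigma'(x)}
\end{equation}
satisfies a nonzero polynomial equation near \(x_0\), and by analyticity on all of \((0,1)\). Taking the logarithm of its Puiseux expansion at zero gives
\begin{equation}
\sigma'(x)=a\ln\frac1x+\sum_{j\geq0}c_jx^{j/k},
\label{eq:puiseux}
\end{equation}
with \(a\) rational and \(k\) a positive integer.

For \(q<1\), for Kaniadakis entropy, and for Burg entropy, \(\sigma'(x)\) diverges as \(x^{q-1}\), \(x^{-|\kappa|}\), and \(x^{-1}\), respectively. Each behavior contradicts Eq.~(\ref{eq:puiseux}).

For \(q>1\), write \(A(x)=(1-x)^q+M^{1-q}x^q\) and \(\nu=(1-r)/(1-q)\). Tsallis entropy corresponds to \(\nu=1\) and R\'enyi entropy to \(\nu=0\). In all cases,
\begin{equation}
\sigma'(x)=\frac{c}{1-q}A^{\nu-1}A'=u(x)+\frac{cqM^{1-q}}{1-q}x^{q-1}+O(x^q),
\end{equation}
where \(u\) is analytic at zero. Comparison with Eq.~(\ref{eq:puiseux}) shows that \(q\) is rational, so \(A\) is an algebraic function. Then both
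\begin{equation}
\sigma''=-\frac{y'}{y}\qquad\text{and}\qquad\frac{\sigma''}{\sigma'}=(\nu-1)\frac{A'}{A}+\frac{A''}{A'}
\end{equation}
are algebraic and not identically zero, so \(\sigma'\) is algebraic. Since \(\sigma''(x_0)\neq0\), we can use \(w=\sigma'(x)\) as a local variable. This makes \(e^{-w}=y(x(w))\) an algebraic function of \(w\), which is false. Part (b) follows.

In particular, Theorem~1(a) fails in one dimension. There is no conflict with the count of flags in Ref.~\cite{Vigneaux2019}, which grows faster than exponentially.

\subsection{Scaling classes}

For (c), put \(M=N-2\) and use the fugacities \((1,1,y,\ldots,y)\). Concavity of \(g\) gives
\begin{equation}
\psi(y):=\ln\lambda(1,1,y,\ldots,y)=\max_x\left[\sigma(x)+x\ln y\right],\qquad
\sigma(x)=2g\left(\frac{1-x}{2}\right)+Mg\left(\frac xM\right),
\end{equation}
and conversely \(\sigma(x)=\inf_{y>0}[\psi(y)-x\ln y]\). As \(y\to0\), \(\psi(y)\) decreases to \(\sigma(0)\). Since \(e^\psi\) is semialgebraic, there are two possibilities.

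In the first, \(\psi(y_0)=\sigma(0)\) for some \(y_0>0\). Then \(\sigma(x)-\sigma(0)\leq-x\ln y_0\), and concavity gives a lower bound linear in \(x\). We set \(a=0\) in this case.

In the second, \(\psi(y)-\sigma(0)\sim Cy^{1/a}\) with \(C>0\) and rational \(a>0\). By convexity in \(\ln y\), the minimizing \(y\) tends to zero with \(x\). For small \(y\), the difference \(\psi(y)-\sigma(0)\) lies between \(\frac12Cy^{1/a}\) and \(2Cy^{1/a}\). Moreover, for every \(C'>0\),
\begin{equation}
\inf_{y>0}\left[C'y^{1/a}-x\ln y\right]=ax-ax\ln\frac{ax}{C'} ,
\end{equation}
again with a minimizer that tends to zero.

In both cases, \(\sigma(x)-\sigma(0)=ax\ln(1/x)+O(x)\). The concave function \(g\) is Lipschitz near \(1/2\), so the same expression holds for \(Mg(x/M)\). This proves (c).

The Hanel--Thurner exponents \((c,d)\) describe densities behaving as \(x^c[\ln(1/x)]^d\) near zero \cite{Hanel2011}. Up to an additive constant in the entropy, holonomic counting can therefore reach only the classes \((1,1)\) and \((1,0)\).

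\section{Concluding remarks}

We have determined which concave entropies arise from counting the microstates of a nearest-neighbor lattice model. In two or more dimensions, the only restrictions are nonnegativity and computability from above, and the same conditions suffice for nonconcave entropies. The standard generalized entropies are therefore Boltzmann entropies in the literal sense. They are missed by the familiar binomial formulas because those formulas force an algebraic equation of state.

The models constructed here establish what local rules can do, and we do not propose them as descriptions of particular materials. They have many site states, and their hard constraints create long-range order. Two questions remain open. For nonconcave entropies, our sufficient condition concerns the entropy itself, whereas our necessary condition concerns only its concave envelope. It would also be useful to know which entropies survive when distant regions of the lattice can be specified independently.

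\end{document}
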